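\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gs}{\Gamma^\star}

\begin{document}

\title{A short proof of metastability on the hierarchical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Den Hollander and Jovanovski determined the energy barrier, the critical configurations and the prefactor of the mean crossover time for low-temperature Glauber dynamics on the $N$-dimensional hierarchical lattice with a non-increasing pair potential. We give a short proof of their results. Writing the energy as a sum of squares over blocks identifies the optimal path. A single reflection identity then shows that the $N$-ary digits of the critical volume are obtained by successive rounding. The resulting formulas are exact for every $N$, and both the standard interaction $J_i=\tilde J/N^i$ and the hierarchical mean-field limit are read off from them. Some of the original formulas need correction, and we prove them in corrected form.
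\end{abstract}

\maketitle

\section{Introduction}

At low temperature, a ferromagnet that starts out opposed to a weak magnetic field needs a very long time to turn over, because it must first create a \emph{critical droplet}. The energy of this droplet sets the exponential order of the crossover time. The prefactor is set by the number of droplets and the number of ways to enter and leave them. General accounts are given by Olivieri and Vares~\cite{OV05} and by Bovier and den Hollander~\cite{BdH15}. For a given graph, the general theory leaves a combinatorial problem to be solved.

For the \emph{hierarchical lattice} this problem was treated by den Hollander and Jovanovski~\cite{dHJ}. They find an optimal path by repeatedly exchanging blocks of spins. They locate the top of this path approximately for large dimension, by fluctuation estimates, and exactly for the standard interaction, by a family of symmetries that depends on several parities. In the present paper the exchanges are replaced by convexity of the square, and both searches for the top are replaced by the identity \eqref{reflect}. We use no result of \cite{dHJ}. Our only external input is the model-independent Theorem~\ref{general}, on which \cite{dHJ} rests as well.

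Sections~\ref{S1.1}--\ref{S1.3} contain the model, the general theory and the assumptions. The main theorems are stated in Section~\ref{S1.4}. Section~\ref{S1.5} compares them with earlier work and lists the corrections to \cite{dHJ}. Proofs are in Sections~\ref{S2}--\ref{S4}.

\subsection{Glauber dynamics on the hierarchical lattice}
\label{S1.1}

Fix $N\ge2$ and $n\ge1$, and let $\Lambda=\{0,\dots,N^n-1\}$. An \emph{$i$-block} is a subset of $\Lambda$ of the form $\{qN^i,\dots,(q+1)N^i-1\}$. The hierarchical distance $d(v,w)$ is the least $i$ for which $v$ and $w$ share an $i$-block. A configuration is identified with its set $\sigma\subseteq\Lambda$ of plus spins, so that $\boxminus=\emptyset$ and $\boxplus=\Lambda$. Given a field $h>0$ and a pair potential $\vec J=\{J_i\}_{i=1}^n$ with $J_i>0$, the Hamiltonian is
\begin{equation}
\cH(\sigma)=J(\sigma,\Lambda\setminus\sigma)-h|\sigma|,
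\qquad J(A,B)=\sum_{v\in A}\sum_{w\in B}J_{d(v,w)}.
\end{equation}
This is the Ising energy $-\frac12\sum_{\{v,w\}}J_{d(v,w)}\sigma(v)\sigma(w)-\frac h2\sum_v\sigma(v)$, shifted to make $\cH(\boxminus)=0$. Its only global minimum is $\boxplus$.

Two configurations are \emph{neighbours}, written $\sigma\sim\eta$, if they differ at one vertex. The dynamics jumps from $\sigma$ to each neighbour $\eta$ at rate $e^{-\beta[\cH(\eta)-\cH(\sigma)]_+}$. Let $P_\boxminus$ and $E_\boxminus$ refer to the process started at $\boxminus$, let $\lambda_\beta$ be its spectral gap, and let $\tau_A$ be the time of its first visit to $A$ after the first jump.

\subsection{Metastability}
\label{S1.2}

Let $\Phi(\sigma,\eta)$ be the minimum, over paths of neighbours from $\sigma$ to $\eta$, of the largest energy on the path. The \emph{communication height} and the \emph{stability level} of $\sigma\ne\boxplus$ are
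\[
\Gs=\Phi(\boxminus,\boxplus),\qquad
V_\sigma=\min_{\eta\colon\cH(\eta)<\cH(\sigma)}\Phi(\sigma,\eta)-\cH(\sigma).
\]
The general theory needs the hypothesis
\[
\mathrm{(H)}\qquad V_\sigma<V_\boxminus\quad\text{for all }\sigma\ne\boxminus,\boxplus.
\]
Let $S^\star$ be the connected component of $\boxminus$ in $\{\cH\le\Gs\}$, and let $S_\boxminus$ and $S_\boxplus$ be the components of $\boxminus$ and $\boxplus$ in $\{\cH<\Gs\}$. The \emph{critical set} $\cC^\star$ consists of the configurations that have a neighbour in $S_\boxminus$ and are joined to $\boxplus$ by a path in $S^\star\setminus S_\boxminus$. This is \cite[Definition 1.2]{dHJ}, because $S_\boxminus=\{\sigma\colon\Phi(\sigma,\boxminus)<\Phi(\sigma,\boxplus)\}$.

\begin{theorem}[{\cite[Theorems 16.4(a), 16.5, 16.6 and Lemma 16.17]{BdH15}}]
\label{general}
Under {\rm (H)}, as $\beta\to\infty$,
\begin{gather*}
P_\boxminus(\tau_{\cC^\star}<\tau_\boxplus\mid\tau_\boxplus<\tau_\boxminus)\to1,\qquad
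e^{-\beta\Gs}E_\boxminus(\tau_\boxplus)\to K^\star\in(0,\infty),\\
\lambda_\beta E_\boxminus(\tau_\boxplus)\to1,\qquad
P_\boxminus\big(\tau_\boxplus>tE_\boxminus(\tau_\boxplus)\big)\to e^{-t}\quad(t\ge0).
\end{gather*}
The prefactor is given by
\begin{equation}
\label{var}
\frac1{K^\star}=\min_\varphi\sum_{\{\sigma,\eta\}\subseteq S^\star\colon\sigma\sim\eta}[\varphi(\sigma)-\varphi(\eta)]^2,
\end{equation}
where $\varphi\colon S^\star\to[0,1]$ equals $1$ on $S_\boxminus$, equals $0$ on $S_\boxplus$, and is constant on each connected component of $S^\star\cap\{\cH<\Gs\}$.
\end{theorem}

It remains to verify (H) and to find the triple $(\Gs,\cC^\star,K^\star)$.

\subsection{Hypothesis and assumptions}
\label{S1.3}

Throughout, $\vec J$ is monotone, and
\[
c_i=J_i-J_{i+1}\quad(1\le i\le n,\ J_{n+1}=0),\qquad w_i=J_{i+1}N^i\quad(0\le i<n).
\]
If $\vec J$ is non-increasing, the \emph{reference path} is $\gamma_k=\{0,\dots,k-1\}$, $0\le k\le N^n$. Otherwise $\gamma_k$ is the image of this set under reversal of the $n$ base-$N$ digits. Put
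\[
g(k)=\cH(\gamma_k),\qquad M=\text{the smallest maximiser of }g,\qquad M=\sum_iM_iN^i\quad(0\le M_i<N).
\]
A \emph{symmetry} is a permutation of $\Lambda$ that preserves all couplings $J_{d(v,w)}$. For strictly monotone $\vec J$ the symmetries are the isometries. The image of a configuration under a symmetry is called a \emph{copy}, and $\cG$ is the set of copies of $\gamma_M$.

We keep the labels of \cite{dHJ} for the assumptions. The first is \emph{in force throughout the paper}:
\[
\mathrm{(A1)}\qquad (N-1)\sum_{i=0}^{n-1}w_i>h,\quad\text{that is,}\quad g(1)>0.
\]
The next three concern the limit $N\to\infty$, in which $n$ is fixed while $\vec J$ and $h$ may depend on $N$. Let $\hat m$ be the largest $m<n$ with $(N-1)\sum_{i\ge m}w_i>h$, and put
\begin{gather*}
\hat s=\frac{(N-1)\sum_{i\ge\hat m}w_i-h}{2w_{\hat m}},\qquad
D=\sum_{i>\hat m}J_iN^i-h,\qquad
P=\lceil\hat s\rceil\big(2\hat s+1-\lceil\hat s\rceil\big)w_{\hat m}N^{\hat m},\\
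f_i(r)=J\big(\{0,\dots,r-1\},\{r,\dots,N^i-1\}\big)\qquad(0\le r\le N^i).
\end{gather*}
\begin{itemize}
\item[(A2)(b)] $\liminf_{N\to\infty}D>0$.
\item[(A3)] $f_{\hat m}(k)+k\sum_{i>\hat m}J_iN^i=o(P)$, uniformly in $1\le k\le N^{\hat m}$.
\item[(A4)] $J_{i+1}/J_i=O(1/N)$ for $1\le i\le\hat m$.
\item[(A5)] No integer combination of $J_1,\dots,J_n$ is a non-zero integer multiple of $h$.
\end{itemize}
In \cite{dHJ} the term $f_{\hat m}(k)$ in (A3) is written out in the digits of $k$. Assumption (A2)(a) of that paper will not be needed.

We call the parameters \emph{non-degenerate} if $M$ is the only maximiser of $g$ and no neighbour of $\gamma_M$ has energy $g(M)$. This holds whenever configurations of different volumes have different energies. Hence it holds under (A5), and for given $N,n,\vec J$ it fails for only finitely many $h$.

\begin{theorem}
\label{thmH}
For monotone $\vec J$, hypothesis {\rm (H)} holds and $\Gs=g(M)$.
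\end{theorem}

\subsection{Main theorems}
\label{S1.4}

The following recursion underlies all explicit formulas. Start from $h_n=h$. For $i=n-1,\dots,0$, let $a_i$ be the element of $\{0,\dots,N-1\}$ nearest to $x_i$, the smaller one in case of a tie, where
\begin{equation}
\label{rec}
x_i=\tfrac12\big(N-1-h_{i+1}/w_i\big),\qquad
h_i=h_{i+1}-w_i(N-1-2a_i)=2w_i(a_i-x_i).
\end{equation}

\medskip\noindent
$\bullet$ {\bf Communication height.}

\begin{theorem}
\label{thmGamma}
For non-increasing $\vec J$,
\begin{equation}
\label{exact}
M=\sum_{i=0}^{n-1}a_iN^i+\mathbf 1_{\{h_0<0\}},\qquad
\Gs=\sum_{i=0}^{n-1}a_iN^i\big[w_i(a_i+1)-h_i\big]+[-h_0]_+.
\end{equation}
If $h_0\ne0$ and no $x_i$ lies in $\frac12+\mathbb Z$, then $M$ is the only maximiser of $g$.
\end{theorem}

\begin{theorem}
\label{thmMF}
Let $\vec J$ be non-increasing and let $N\to\infty$.\\
{\rm (1)} Under {\rm (A3)}, $\Gs\sim D^2/(4J_{\hat m+1})$.\\
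{\rm (2)} If $h$ is fixed, $J_i=\tilde J_i/N^i$ with $\tilde J_i=o(N)$, and {\rm (A2)(b)} holds, then {\rm (A3)} holds and $\Gs\sim D^2N^{\hat m+1}/(4\tilde J_{\hat m+1})$.\\
{\rm (3)} If $J_i=\tilde J/N^i$ and $h=\tilde J(n-m-\alpha)$, with $\tilde J>0$, $0\le m<n$ and $0<\alpha<1$ fixed, then $\Gs\sim\frac14\tilde J\alpha^2N^{m+1}$.
\end{theorem}

For the \emph{standard interaction} $J_i=\tilde J/N^i$, all $w_i$ equal $w=\tilde J/N$. Every field allowed by (A1) can be written as
\begin{equation}
\label{hms}
h=h^{(m,s)}+w\theta,\qquad h^{(m,s)}=w\big[(N-1)(n-m)-(s-1)\big],\qquad 0\le\theta<1,
\end{equation}
where either $0\le m<n$ and $1\le s<N$, or $(m,s)=(n-1,N)$. The pair $(0,1)$ is excluded by (A1). Let $\epsilon_m=1$ if $s$ is even and $\epsilon_m=0$ if $s$ is odd. For $0\le i<m$, let $\epsilon_i=\epsilon_{i+1}$ if $N$ is odd and $\epsilon_i=1-\epsilon_{i+1}$ if $N$ is even.

\begin{theorem}
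\label{thmStd}
For the standard interaction, with $a=\lfloor(s-1)/2\rfloor$,
\[
M=aN^m+R+\epsilon_0,\qquad
\Gs=w\big[a(a+1+\epsilon_m)N^m+\kappa R+\epsilon_0-\theta M\big],
\]
where
\[
(R,\kappa)=
\begin{cases}
\Big(\dfrac{N^m-1}2,\ \dfrac{N+1}2+\epsilon_m\Big),&N\text{ odd},\\[3mm]
\Big(\dfrac{(N+2\epsilon_m)N^m-(N+2\epsilon_0)}{2(N+1)},\ \dfrac N2+1\Big),&N\text{ even}.
\end{cases}
\]
\end{theorem}

\medskip\noindent
$\bullet$ {\bf Critical configurations.}

\begin{theorem}
\label{thmC}
{\rm (1)} For monotone $\vec J$, every path from $\boxminus$ to $\boxplus$ in $S^\star$ visits $\cG$, and $\cG\subseteq\cC^\star$. Moreover, $\cC^\star=\cG$ if and only if $\cH(\gamma_M\setminus\{v\})\ne\Gs$ for all $v\in\gamma_M$. In particular, $\cC^\star=\cG$ for non-degenerate parameters.\\
{\rm (2)} For non-increasing $\vec J$ satisfying {\rm (A4)}, as $N\to\infty$,
\[
M_i=0\quad(i>\hat m),\qquad M_{\hat m}=\hat s+O(1),\qquad M_i=\tfrac12N+O(1)\quad(i<\hat m).
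\]
{\rm (3)} For the standard interaction, $\cC^\star=\cG$ except when $N=2$ and $h=h^{(m,1)}$ with $m\ge3$ odd.
\end{theorem}

\medskip\noindent
$\bullet$ {\bf Prefactor.}
Let $u^\pm$ be the number of neighbours of $\gamma_M$ with volume $M\pm1$ and energy below $\Gs$. Put $\delta^\pm=g(M)-g(M\pm1)$, and let $r_i^\pm\in\{0,\dots,N^i-1\}$ be the residue of $\pm M$ modulo $N^i$.

\begin{theorem}
\label{thmK}
{\rm (1)} For monotone $\vec J$ and non-degenerate parameters,
\begin{equation}
\label{K}
\frac1{K^\star}=|\cG|\,\frac{u^-u^+}{u^-+u^+}.
\end{equation}
{\rm (2)} If in addition $\vec J$ is non-increasing, then $u^\pm=N^b-r_b^\pm$ for the largest $b=b^\pm\le n$ with $2\sum_{i=1}^{b-1}c_ir_i^\pm<\delta^\pm$. If $\vec J$ is strictly decreasing and $\ell$ is the least index with $M_\ell\ne0$, then
\begin{equation}
\label{count}
|\cG|=\binom N{M_\ell}\prod_{i=\ell+1}^{n-1}\binom N{M_i}(N-M_i).
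\end{equation}
{\rm (3)} The formula
\begin{equation}
\label{Ksimple}
\frac1{K^\star}=\frac{M_0}N\prod_{i=0}^{n-1}\binom N{M_i}(N-M_i)
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(a)] $\vec J$ is strictly decreasing, {\rm (A4)} and {\rm (A5)} hold, $\hat m\ge1$, and $N$ is large enough;
\item[(b)] the interaction is standard, $N\ge3$, $m\ge1$ and $0<\theta<1$.
\end{itemize}
\end{theorem}

\subsection{Discussion}
\label{S1.5}

The framework, the two reference paths and the form of \eqref{K} are those of \cite{dHJ}. The proof of (H), by taking unions with the reference path, adapts the argument of \cite[Section 17.3.1]{BdH15}, which is also used in \cite{dHJ}. Writing a hierarchical energy as a sum of squares over blocks goes back to Dyson~\cite{D69}.

The identity \eqref{reflect} is related to the mirror symmetries in \cite[Lemmas 4.4--4.5]{dHJ}, which hold for the standard interaction at the special fields $h^{(m,s)}$. Our observation is that, for every field and every potential, the deviation from symmetry about a block boundary is linear. For $N=2$ the function $g$ is of Takagi type, and \eqref{rec} is a version with a field of the \emph{step condition} by which Han and Schied~\cite{HS} characterise maximisers in the Takagi class. Jovanovski~\cite{J} maximised the corresponding profile on the hypercube by exchanging binary digits.

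Our theorems correspond to those of \cite{dHJ} as follows. Numbers and corrections refer to the arXiv version of November 2016.
\begin{center}
\begin{tabular}{l|cccccc}
Here & \ref{thmH} & \ref{thmMF} & \ref{thmStd} & \ref{thmC}(1),(2) & \ref{thmStd}, \ref{thmC}(3) & \ref{thmK}\\ \hline
\cite{dHJ} & 1.8 & 1.9, 1.10, 1.12 & 1.11 & 1.13, 1.14 & 1.15 & 1.16, 1.17
\end{tabular}
\end{center}
Statements 1.8--1.10, 1.12 and 1.17 are recovered as they stand. For 1.17, note that each digit $M_i=0$ with $i>m$ contributes a factor $N$ to \eqref{Ksimple}, and that \eqref{Ksimple} has the same value for $M_0=(N\pm1)/2$. The other statements need the following corrections.

\smallskip\noindent
(i) \emph{Closed forms.} Take $n=1$, $N=5$, $\tilde J=20$, $h=9$. Then $g(k)=4k(5-k)-9k$, so $M=1$ and $\Gs=7$, whereas Theorems 1.15 and 1.11(1) give $2$ and $15/2$. Take $n=4$, $N=2$, $\tilde J=2$, $h=1$. Then $g$ begins $0,3,4,5,4,5$, and $\Gs=5$, whereas Theorem 1.11(2) gives $3$. Theorem~\ref{thmStd} has the correct values.

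\smallskip\noindent
(ii) \emph{Ties.} In the second example the path $\emptyset,\{1\},\{1,2\},\gamma_3$ has energies $0,3,5,5$, so $\{1,2\}\in\cC^\star\setminus\cG$. The identity $\cC^\star=\cG$ in Theorems 1.13 and 1.15 therefore has exceptions. Theorem~\ref{thmC} says exactly what they are.

\smallskip\noindent
(iii) \emph{Approximate digits.} The recursion for the coordinates $\eta_i$ of Theorems 1.13--1.14 has $\eta_{\hat m-i}$ inside a sum over $j$, where the computation that precedes it has $\eta_{\hat m-i+j-1}$. With the latter index it is \eqref{rec} with $x_i$ rounded upwards, and we show in Section~\ref{S3.3} that then $\eta_i=M_i+O(1)$. This gives the limit in Theorem 1.13. In Theorem 1.14, all coordinates below level $\hat m$ should be asymptotic to $N/2$.

\smallskip\noindent
(iv) \emph{Prefactor.} Theorem 1.16 needs the exact digits $M_i$ in place of the $\eta_i$, and then becomes \eqref{Ksimple}. The distinction matters: for $\hat m\ge1$, the value $\eta_{\hat m}=\lceil\hat s\rceil$ is $M_{\hat m}+1$ when the fractional part of $\hat s$ is in $(0,\frac12]$, and this changes the product by the factor $(N-M_{\hat m}-1)/(M_{\hat m}+1)$. For $\hat m=0$ the printed expression vanishes, and Theorem~\ref{thmK}(1),(2) should be used.

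\section{Monotone pair potentials}
\label{S2}

Section~\ref{S2.1} finds the configurations of least energy at each volume. From this we deduce (H) in Section~\ref{S2.2}, and the critical set and the prefactor in Section~\ref{S2.3}.

\subsection{Energy landscape and optimal paths}
\label{S2.1}

Since $J_{d(v,w)}=\sum_{i\ge d(v,w)}c_i$,
\begin{equation}
\label{blocks}
\cH(\sigma)=\sum_{i=1}^nc_i\sum_{i\text{-blocks }B}|\sigma\cap B|\,|B\setminus\sigma|-h|\sigma|.
\end{equation}
Counting each pair of vertices on both sides gives the usual submodularity identity
\begin{equation}
\label{sub}
\cH(\sigma\cup\eta)+\cH(\sigma\cap\eta)=\cH(\sigma)+\cH(\eta)-2J(\sigma\setminus\eta,\eta\setminus\sigma).
\end{equation}
A block is \emph{mixed} if it contains spins of both signs.

\begin{lemma}
\label{iso}
If $|\sigma|=k$, then $\cH(\sigma)\ge g(k)$, with equality if and only if $\sigma$ is a copy of $\gamma_k$.
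\end{lemma}

\begin{proof}
The inner sum in \eqref{blocks} equals $N^ik-Q_i$, where $Q_i=\sum_B|\sigma\cap B|^2$, and $Q_n=k^2$. Call $\sigma$ \emph{packed} at level $i$ if at most one $i$-block is mixed, and \emph{spread} at level $i$ if the counts $|\sigma\cap B|$ differ by at most $1$. Given their sum, either property determines the counts up to order. Moving a plus from a block with count $y$ to one with count $x$ changes $Q_i$ by $2(x-y+1)$. So $Q_i$ is maximal exactly for packed configurations, and minimal exactly for spread ones.

If $\vec J$ is non-increasing, then $c_i\ge0$ and $\gamma_k$ is packed at every level. Otherwise $c_i\le0$ for $i<n$, and $\gamma_k$ is spread at every level, because the digit-reversed order runs through the $i$-blocks cyclically. Thus $\gamma_k$ minimises all terms of \eqref{blocks} at once.

In case of equality, $\sigma$ is packed (respectively spread) at all levels in $I=\{0\}\cup\{i\colon c_i\ne0\}$. Match the blocks of $\sigma$ with those of $\gamma_k$, descending through $I$ from level $n$. Two matched blocks with equal counts have the same counts in their sub-blocks at the next level of $I$, up to order, so the matching can be continued. At level $0$ we get a permutation that sends $\sigma$ to $\gamma_k$ and respects the $i$-blocks whenever $c_i\ne0$. Such a permutation is a symmetry. Conversely, symmetries preserve $\cH$.
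\end{proof}

\subsection{Proof of Theorem~\ref{thmH}}
\label{S2.2}

Every path from $\boxminus$ to $\boxplus$ passes through volume $M$. Lemma~\ref{iso} and the reference path therefore give $\Gs=g(M)$. By (A1), $\Gs>0$ and $0<M<N^n$.

Let $\sigma\ne\boxminus,\boxplus$. Digitwise shifts modulo $N$ are symmetries and act transitively on $\Lambda$, so we may assume that $\sigma\cap\gamma_1=\emptyset$. Let $k'$ be the least $k\ge1$ with $g(k)\le0$, and let $1\le k\le k'$. Then $|\sigma\cap\gamma_k|<k'$. If $\sigma\cap\gamma_k\ne\emptyset$, then $\cH(\sigma\cap\gamma_k)>0$ by Lemma~\ref{iso}. If $\sigma\cap\gamma_k=\emptyset$, then $\cH(\sigma\cap\gamma_k)=0$ and $J(\sigma,\gamma_k)>0$. In both cases \eqref{sub} gives
\[
\cH(\sigma\cup\gamma_k)-\cH(\sigma)<g(k).
\]
Hence the path $(\sigma\cup\gamma_k)_{0\le k\le k'}$, with repetitions deleted, stays below $\cH(\sigma)+\Gs$ and ends below $\cH(\sigma)$. So $V_\sigma<\Gs$.

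If also $V_\boxminus<\Gs$, then starting from $\boxminus$ we could pass to ever lower energies, and so reach $\boxplus$, while staying below $\Gs$. This is impossible, and (H) follows. \qed

\subsection{Proof of Theorems~\ref{thmC}(1) and \ref{thmK}(1)}
\label{S2.3}

By Lemma~\ref{iso}, every configuration of volume $M$ has energy at least $\Gs$. Therefore
\begin{equation}
\label{layer}
S^\star\cap\{|\sigma|=M\}=\cG,\qquad S_\boxminus\subseteq\{|\sigma|<M\},\qquad S_\boxplus\subseteq\{|\sigma|>M\}.
\end{equation}
All sets in \eqref{layer} are invariant under symmetries, as is $\cC^\star$. So the next lemma applies to every element of $\cG$.

\begin{lemma}
\label{down}
Let $\sigma\sim\gamma_M$.\\
{\rm (1)} Suppose that $\sigma\subset\gamma_M$. If $\cH(\sigma)<\Gs$, then $\sigma\in S_\boxminus$. If $\cH(\sigma)=\Gs$, then $\sigma$ has a neighbour in $S_\boxminus$.\\
{\rm (2)} If $\sigma\supset\gamma_M$, $\cH(\sigma)<\Gs$ and $M$ is the only maximiser of $g$, then $\sigma\in S_\boxplus$.
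\end{lemma}

\begin{proof}
(1) For $k<M$, either $\gamma_k\subseteq\sigma$ or $\sigma\cup\gamma_k=\gamma_M$. In both cases $\cH(\sigma\cap\gamma_k)\le g(k)<\Gs$, in the second by \eqref{sub}. Hence $\sigma\cap\gamma_{M-1}\in S_\boxminus$, and this configuration is $\sigma$ or a neighbour of $\sigma$.

(2) For $k>M$, either $\sigma\subseteq\gamma_k$ or $\sigma\cap\gamma_k=\gamma_M$. In the same way $\cH(\sigma\cup\gamma_k)\le g(k)<\Gs$, so $\sigma\cup\gamma_{M+1}\in S_\boxplus$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(1)]
By \eqref{layer}, every path from $\boxminus$ to $\boxplus$ in $S^\star$ visits $\cG$, and the reference path shows that $\cG\subseteq\cC^\star$. If $\sigma=\gamma_M\setminus\{v\}$ has energy $\Gs$, then Lemma~\ref{down}(1) and the path $\sigma,\gamma_M,\gamma_{M+1},\dots$ show that $\sigma\in\cC^\star\setminus\cG$.

Conversely, an element of $\cC^\star\setminus\cG$ has a neighbour in $S_\boxminus$, so its volume is less than $M$ by \eqref{layer}. Its path to $\boxplus$ in $S^\star\setminus S_\boxminus$ enters $\cG$ from some $\sigma\notin S_\boxminus$ of volume $M-1$. By Lemma~\ref{down}(1), $\cH(\sigma)=\Gs$.
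\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmK}(1)]
By non-degeneracy and Lemma~\ref{down}, each $\xi\in\cG$ has $u^-$ neighbours in $S_\boxminus$, $u^+$ neighbours in $S_\boxplus$, and no others in $S^\star$. The edges that meet $\cG$ thus contribute
\[
\sum_{\xi\in\cG}\Big(u^-[1-\varphi(\xi)]^2+u^+\varphi(\xi)^2\Big)\ge|\cG|\,\frac{u^-u^+}{u^-+u^+}
\]
to \eqref{var}. For the matching upper bound, let $\varphi(\sigma)$ be $1$, $u^-/(u^-+u^+)$ or $0$ according as $|\sigma|$ is less than, equal to or greater than $M$. This function is admissible, because no component of $\{\cH<\Gs\}$ meets volume $M$.
\end{proof}

\section{Non-increasing pair potential}
\label{S3}

From here on $\gamma_k=\{0,\dots,k-1\}$. We locate the top of the reference path in Section~\ref{S3.1}, count its copies and its neighbours in Section~\ref{S3.2}, and let $N\to\infty$ in Section~\ref{S3.3}.

\subsection{Reflection along the reference path: proof of Theorem~\ref{thmGamma}}
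\label{S3.1}

Put $g_i(r;y)=f_i(r)-yr$, so that $g=g_n(\,\cdot\,;h)$. Let $L=N^i$, $0\le a<N$ and $0\le r\le L$. In an $(i+1)$-block whose first $aL+r$ spins are plus, the number of disagreeing pairs at distance $i+1$ is
\[
a(N-a-1)L^2+aL(L-r)+r(N-a-1)L=a(N-a)L^2+(N-1-2a)Lr.
\]
The disagreeing pairs at smaller distances contribute $f_i(r)$. Hence
\begin{equation}
\label{selfsim}
g_{i+1}(aL+r;y)=aL\big[w_i(N-a)-y\big]+g_i\big(r;\,y-w_i(N-1-2a)\big).
\end{equation}
The map $v\mapsto L-1-v$ is an isometry of the first $i$-block, so $f_i(L-t)=f_i(t)$. Apply \eqref{selfsim} to $(a,t)$ and to $(a-1,L-t)$, and subtract. The terms with $f_i$ cancel, which leaves
\begin{equation}
\label{reflect}
g_{i+1}(aL+t;y)-g_{i+1}(aL-t;y)=2t\big[w_i(N-2a)-y\big],\qquad 1\le a<N,\quad 0\le t\le L.
\end{equation}

Take $y=h_{i+1}$. The bracket in \eqref{reflect} is then $2w_i(x_i+\frac12-a)$, which is positive for $1\le a\le a_i$ and non-positive for $a_i<a<N$. A point to the left of $a_iL$ has the form $aL-t$ with $1\le a\le a_i$ and $0<t\le L$, so its mirror image has a larger value. A point to the right of $(a_i+1)L$ has the form $aL+t$ with $a_i<a<N$ and $0<t\le L$. Its mirror image lies further left and has at least the same value, and a larger one if $x_i\notin\frac12+\mathbb Z$.

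So the smallest maximiser of $g_{i+1}(\,\cdot\,;h_{i+1})$ lies in $[a_iL,(a_i+1)L]$, and all maximisers do if $x_i\notin\frac12+\mathbb Z$. On this interval \eqref{selfsim} reads
\[
g_{i+1}(a_iL+r;h_{i+1})=a_iN^i\big[w_i(a_i+1)-h_i\big]+g_i(r;h_i).
\]
Iterate from $i=n-1$ down to $i=0$. What remains is to maximise $g_0(r;h_0)=-h_0r$ over $r\in\{0,1\}$. This proves the theorem. \qed

\subsection{Critical configurations: proof of Theorem~\ref{thmK}(2)}
\label{S3.2}

By \eqref{blocks}, flipping a spin at $v$ changes the interaction energy by $\sum_ic_i(N^i-1-2p_i)$, where $p_i$ is the number of spins in the $i$-block of $v$ that are opposite to it before the flip. In $\gamma_M$, compare the flip at $v\ge M$ with the flip at the vertex $M$. For $i\ge d(v,M)$ the two blocks coincide. For $i<d(v,M)$, the block of $v$ contains no pluses and that of $M$ contains $r_i^+$. Likewise, for $v<M$ and $i<d(v,M-1)$, the block of $v$ contains no minuses and that of $M-1$ contains $r_i^-$. Therefore
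\begin{equation}
\label{flip}
\begin{aligned}
\cH(\gamma_M\cup\{v\})&=\Gs-\delta^++2\sum_{1\le i<d(v,M)}c_ir_i^+,&&v\ge M,\\
\cH(\gamma_M\setminus\{v\})&=\Gs-\delta^-+2\sum_{1\le i<d(v,M-1)}c_ir_i^-,&&v<M.
\end{aligned}
\end{equation}
Both sums are non-decreasing in the distance. The downhill flips are thus those of the minuses in the $b^+$-block of $M$ and of the pluses in the $b^-$-block of $M-1$. This gives $u^\pm$.

For strictly decreasing $\vec J$, the proof of Lemma~\ref{iso} shows that $\cG$ consists of the configurations of volume $M$ that are packed at every level. To build one, descend from $i=n-1$ to $i=\ell$. Inside the mixed $(i+1)$-block choose $M_i$ full $i$-blocks and, if $i>\ell$, one of the other $N-M_i$ to be mixed. This gives \eqref{count}. \qed

\medskip
If some $c_i$ vanish, the same count applies after these levels are deleted. Consecutive remaining levels $i<j$ then have branching number $N^{j-i}$, and $M$ is expanded in the corresponding mixed radix.

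\begin{lemma}
\label{local}
Let $\vec J$ be strictly decreasing and $M_0\ne0$. Then $\delta^++\delta^-=2J_1$. If moreover
\begin{equation}
\label{crit}
2c_1M_0>\delta^+,\qquad 2c_1(N-M_0)>\delta^-,
\end{equation}
then $\cC^\star=\cG$. If in addition $M$ is the only maximiser of $g$, then \eqref{Ksimple} holds.
\end{lemma}

\begin{proof}
By \eqref{selfsim}, on each interval $[qN,(q+1)N]$ the function $g$ is $f_1(r)=J_1r(N-r)$ plus an affine function. This gives the first claim. By \eqref{flip} and \eqref{crit}, every flip outside the mixed $1$-block leads above $\Gs$. Inside it there are $M_0$ removals, with energy $g(M-1)<\Gs$, and $N-M_0$ additions, with energy $g(M+1)$. Now use Theorem~\ref{thmC}(1), and \eqref{K} and \eqref{count} with $u^-=M_0$ and $u^+=N-M_0$.
\end{proof}

\subsection{Hierarchical mean-field limit}
\label{S3.3}

In this subsection $m=\hat m$. As long as all earlier digits vanish, \eqref{rec} gives $2w_ix_i=(N-1)\sum_{j\ge i}w_j-h$. By the definition of $\hat m$, it follows that
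\begin{equation}
\label{top}
a_i=0\quad(i>m),\qquad x_m=\hat s\in\big(0,\tfrac12(N-1)\big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmMF}]
By \eqref{selfsim} and \eqref{top}, $g(aN^m)=a(2\hat s+1-a)w_mN^m$ for $0\le a\le N$. The largest of these values is $P$, attained at $a=\lceil\hat s\rceil$, and
\[
\hat s^2\le P/(w_mN^m)\le(\hat s+\tfrac12)^2.
\]
On the interval $[a_mN^m,(a_m+1)N^m]$, which contains $M$, the function $g$ is its linear interpolation plus $f_m$. Hence
\[
P\le\Gs\le P+\max f_m.
\]
Put $W=\sum_{i\ge m}w_i$, so that $D=NW-h=2w_m\hat s+W$.

(1) By (A3), $\Gs\sim P$. Taking $k=N^m$ in (A3) gives $NW=o\big(w_m(\hat s+\frac12)^2\big)$. Since $W\ge w_m$, this forces $\hat s\to\infty$. Since $\hat s<N$, it also gives $W=o(w_m\hat s)$. Thus $D\sim2w_m\hat s$ and $\Gs\sim\hat s^2w_mN^m\sim D^2/(4J_{m+1})$.

(2) Here $W=o(1)$ and $\tilde J_{m+1}\le D+h=O(D)$. So for some $c>0$ and all large $N$,
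\[
P\ge\frac{(D-W)^2N^{m+1}}{4\tilde J_{m+1}}\ge cDN^{m+1}.
\]
The disagreeing pairs at distance $i$ lie in a single $i$-block, so $f_m\le\sum_{i\le m}J_iN^{2i}=o(N^{m+1})$. The other term in (A3) is at most $(D+h)N^m$. Both are $o(P)$, and (1) applies.

(3) For large $N$, $\hat m$ is the given $m$ and $D=\tilde J\alpha$. Apply (2).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmC}(2) and \ref{thmK}(3)(a)]
By \eqref{top}, $|a_m-x_m|\le1$. If $|a_i-x_i|\le1$ for some $1\le i\le m$, then \eqref{rec} and (A4) give
\[
\big|x_{i-1}-\tfrac12(N-1)\big|=\frac{|h_i|}{2w_{i-1}}\le\frac{w_i}{w_{i-1}}=O(1).
\]
For large $N$ this puts $x_{i-1}$ in $[0,N-1]$, so $|a_{i-1}-x_{i-1}|\le1$ and the induction continues. Hence $a_i=\frac12N+O(1)$ for $i<m$. In all cases $a_0\le\frac12N+O(1)$, so the indicator in \eqref{exact} causes no carry, and Theorem~\ref{thmC}(2) follows. The induction works equally well when each $x_i$ is rounded upwards, which proves the claim in Section~\ref{S1.5}(iii).

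If $m\ge1$, then $c_1\sim J_1$ and $M_0\sim N/2$, while $\delta^\pm\le2J_1$. So \eqref{crit} holds for large $N$. By (A5) the maximiser is unique, and Lemma~\ref{local} gives \eqref{Ksimple}.
\end{proof}

\section{Standard interaction}
\label{S4}

Let $J_i=\tilde J/N^i$, and write $h$ as in \eqref{hms}. We solve the recursion in Section~\ref{S4.1} and examine the neighbours of $\gamma_M$ in Section~\ref{S4.2}.

\subsection{Proof of Theorem~\ref{thmStd}}
\label{S4.1}

At each level $i>m$ we find successively that $h_{i+1}=h-w(N-1)(n-1-i)\ge wN$, so $a_i=0$. This leaves $h_{m+1}=w(N-s+\theta)$.

Suppose that $h_{i+1}=w(N-t+\theta)$ for an integer $1\le t\le N+1$. Then $x_i=\frac12(t-1-\theta)$, and so
\[
a_i=\lfloor(t-1)/2\rfloor,\qquad h_i=w\big(\theta-\mathbf 1_{\{t\text{ even}\}}\big).
\]
Thus $h_i$ has the same form, with $t$ replaced by $N+\mathbf 1_{\{t\text{ even}\}}$. Starting from $t=s$, we obtain $a_m=a$ and
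\[
h_i=w(\theta-\epsilon_i)\quad(i\le m),\qquad
a_i=\begin{cases}(N-1)/2,&N\text{ odd},\\ N/2-\epsilon_i,&N\text{ even},\end{cases}\quad(i<m).
\]
For $i<m$ we have $a_i+1+\epsilon_i=\kappa$. Also $\sum_{i<m}a_iN^i=R$. For odd $N$ this is a geometric sum, and for even $N$ it telescopes, because
\[
2(N+1)a_iN^i=(N+2\epsilon_{i+1})N^{i+1}-(N+2\epsilon_i)N^i.
\]
Finally, $h_0<0$ if and only if $\epsilon_0=1$. Substitution in \eqref{exact} completes the proof. \qed

\subsection{Proof of Theorems~\ref{thmC}(3) and \ref{thmK}(3)(b)}
\label{S4.2}

If $m=0$, all pluses of $\gamma_M$ lie in one $1$-block. Every removal then has energy $g(M-1)<\Gs$, and $\cC^\star=\cG$.

Let $m\ge1$. Then $M_0=a_0+\epsilon_0$ equals $(N-1)/2+\epsilon_0$ for odd $N$ and $N/2$ for even $N$. The last step of the recursion gives $\delta^+=h_0$ if $\epsilon_0=0$, and $\delta^-=-h_0$ if $\epsilon_0=1$. Since $\delta^++\delta^-=2w$ by Lemma~\ref{local},
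\[
\delta^+=w(\epsilon_0+\theta),\qquad\delta^-=w(2-\epsilon_0-\theta).
\]

For $N\ge3$ we have $M_0\ge1+\epsilon_0$, $N-M_0\ge2-\epsilon_0$ and $2c_1=2w(1-1/N)>w$. So \eqref{crit} holds and $\cC^\star=\cG$. If $0<\theta<1$, then no $h_i/w$ is an integer, so the maximiser is unique by Theorem~\ref{thmGamma}. Lemma~\ref{local} then gives \eqref{Ksimple}.

It remains to apply Theorem~\ref{thmC}(1) when $N=2$, where $c_i=w2^{-i}$ for $i<n$. If $m=1$, then $M=1$ and $\cC^\star=\cG$. If $m\ge2$, then $M\equiv1+2\epsilon_0\pmod4$. Consider the removal of a vertex $v<M-1$, and use \eqref{flip}.
\begin{itemize}
\item If $\epsilon_0=0$, then $d(v,M-1)\ge3$, so the energy is at least $\Gs-\delta^-+2(c_1+3c_2)\ge\Gs+w/2$.
\item If $\epsilon_0=1$, the energy is at least $\Gs-\delta^-+2c_1=\Gs+w\theta$, with equality for $v=M-2$.
\end{itemize}
Hence $\cC^\star\ne\cG$ exactly when $m\ge2$, $\epsilon_0=1$ and $\theta=0$. Since $h>0$, the condition $\theta=0$ forces $s=1$, and then $\epsilon_0=1$ means that $m$ is odd. \qed

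\end{document}
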